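\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\def\P{{\mathbb P}} \def\C{{\mathbb C}} \def\m{{\mathfrak m}}
\def\cO{{\mathcal O}} \def\cX{{\mathcal X}} \def\cE{{\mathcal E}}
\def\cI{{\mathcal I}} \def\cJ{{\mathcal J}} \def\cF{{\mathcal F}}
\def\wt#1{\widetilde{#1}} \def\wh#1{\widehat{#1}} \def\wl#1{\overline{#1}}
\def\la{\lambda} \def\al{\alpha} \def\ep{\varepsilon} \def\vp{\varphi}
\def\lra{\longrightarrow}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{SC}{The smoothing criterion}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Smoothing partial resolutions]
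{Smoothing partial resolutions with arbitrary singularities
and the length of an exceptional $\P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 3-fold with an exceptional curve can be constructed by smoothing a
partial resolution of a surface singularity. Stevens studied the normal
bundle when the curve is $\P^1$ and the surface has rational double points.
We determine exactly which partial resolutions can be used and, for a smooth
curve of any genus, all normal bundles that each of them gives. Elliptic
points lead to rational 3-fold singularities of arbitrary length. We find all
pairs of normal bundle and length for Cohen-Macaulay contractions of $\P^1$,
and we determine for which normal bundles the construction gives every
exceptional $\P^1$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $C$ be a compact curve in a three-dimensional complex manifold $\wt X$,
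which can be contracted to an isolated singularity $X$. A natural way to
study $X$ is to cut it with a hyperplane. In good cases the section pulls
back to a partial resolution $\wh H$ of a normal surface singularity, and
$\wt X$ is the total space of a smoothing of $\wh H$. We then call $\wt X$ a
\emph{small smoothing} of $\wh H$. One would like to know which surfaces
have a small smoothing, which 3-folds they give, and whether every
exceptional curve is obtained in this way.

For Gorenstein $X$ this is well understood. The general hyperplane section
is a rational double point and its pull-back is normal \cite{Reid,Pin}. For
irreducible $C$ the normal bundle has type $(-1,-1)$, $(0,-2)$ or $(1,-3)$
\cite{Lau1}, and Koll\'ar's length, the multiplicity of the fibre along $C$,
is at most 6 \cite{CKM,KM}. In general an exceptional $\P^1$ with normal
bundle $\cO(n)\oplus\cO(-b)$, $n\geq1$, satisfies $b\geq 2n+1$
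\cite{Nak,And1}, and Ando has examples with equality \cite{And1,And2}.
Stevens \cite[Theorem 9]{St1} expressed the normal bundle of a small
smoothing in terms of the resolution graph, assuming that $C\cong\P^1$ and
that $\wh H$ has only rational double points. He obtained curves of type
$(n,-2n-1)$ of length 2 and 4.

We remove these assumptions. Our first result (Theorem \ref{main}) is the
following.

\begin{SC}
A partial resolution has a small smoothing if and only if it has only
hypersurface singularities and its canonical class is nef. If the
exceptional curve is smooth, of any genus, then the normal bundles which
occur are precisely the extensions of one explicit line bundle by another.
\end{SC}

For smooth $\wh H$ the existence statement is the theorem of Bogomolov and
de Oliveira on Stein deformations \cite{BO}, see also \cite{Lau2,PP}. The
second statement also corrects the formula of \cite{St1} in a range where
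the extension need not split.

The additional surfaces give new 3-folds. If a rational graph has only one
vertex which is not a $(-2)$, then this vertex has multiplicity at most 6 in
the fundamental cycle \cite{St2}. One might therefore expect the bound 6 on
the length to hold for all rational singularities $X$. It does not. Using a
simple elliptic point we construct, for every $b\geq4$ and every $l\geq2$, a
curve of type $(1,-b)$ and length $l$ which contracts to a rational
singularity. This completes the list of normal bundles and lengths in the
Cohen-Macaulay case (Corollary \ref{CM}). More generally, for every possible
type $(n,-b)\neq(1,-3)$ with $n\geq1$ all even lengths occur, and for $b>3n$
all lengths $l\geq2$ occur (Theorem \ref{length}). The last statement fails
for $b<3n$. We do not determine the set of odd lengths for $n\geq2$ and
$b\leq3n$.

Finally we find the limits of the construction. It gives all exceptional
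curves of type $(n,-b)$ only in the classical cases $n\leq0$ and $(1,-3)$.
For every other type there is a 3-fold on which all hyperplane sections are
singular along the curve (Theorem \ref{converse}).

Section 1 shows how to remove compact curves from the general fibre of a
family of surfaces, and Section 2 contains the proof of the criterion. In
Section 3 we compute with functions on some partial resolutions. The last
two sections apply these computations to the length and to the converse
question.

\section{Neighbourhoods of an exceptional curve}
Throughout $C$ is a connected reduced compact curve. Spaces containing $C$
are considered as germs along $C$. The curve is \emph{exceptional} if there
is a proper map which contracts it to a point and is biholomorphic
elsewhere. A line bundle is \emph{nef} if it has nonnegative degree on each
irreducible component $C_i$ of $C$.

\subsection{Contraction in families}
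We use the following result on 1-convex maps.

\begin{theorem}[\cite{Rie,KS}]\label{convex}
Let $f\colon(\cX,C)\to(S,0)$ be a holomorphic map such that $C$ is
exceptional in $f^{-1}(0)$. There are arbitrarily small representatives for
which $\cX$ is holomorphically convex, and the points over which the Remmert
reduction $\pi\colon\cX\to\wl\cX$ has a fibre of positive dimension form an
analytic set $\Sigma$, finite over $S$.
\end{theorem}

We may assume that the fibres of $\pi$ have dimension at most one. Then
$H^2(\cX,\cF)=0$ for every coherent sheaf $\cF$, so $H^1$ is right exact.
The sheaf $R^1f_*\cF$ is coherent, and by right exactness it commutes with
restriction to subspaces of $S$. We write $S'$ for the image of $\Sigma$ in
$S$. It is the analytic set of points whose fibre contains a compact curve.
Over points close to $0$ these curves lie in any given neighbourhood of $C$.
If $S$ is a disc, then $C$ is exceptional in $\cX$ if and only if $0$ is
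isolated in $S'$.

\subsection{Regluing}
Let $C$ lie in a manifold $\wt X$, and let $z$ be a function near a smooth
point $P$ of $C$, which restricts to a coordinate on $C$ centred at $P$. A
small circle $\gamma$ around $P$ divides $C$ into an inner and an outer part.
Let $\vp$ be an automorphism of the germ $(\wt X,\gamma)$ which is the
identity on $C$. Gluing neighbourhoods of the two parts by $\vp$ gives a new
manifold containing $C$, which we call a \emph{regluing} of $\wt X$. Its
functions are the pairs with $g_{\rm in}=\vp^*g_{\rm out}$ along $\gamma$.
The same can be done at several points, and with parameters.

A section of a sheaf along $\gamma$ is a \v Cech cocycle for this covering.
If $L$ is a line bundle on $C$ with $H^0(L(P))=0$, then a local section with
a simple pole at $P$ defines a nonzero class in $H^1(L)$.

\subsection{Removing compact curves}
The next result makes no assumption on the singularities of the special
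fibre. The idea of testing curves against all deformations of the surface
comes from the smooth case \cite{Lau2,BO}.

\begin{proposition}\label{stein}
Let $t$ be a nonconstant function on a three-dimensional manifold
$(\wt X,C)$, such that $C$ is exceptional in $t^{-1}(0)$. Suppose that
$K_{\wt X}$ is nef, and let $k\geq1$. Then $C$ is exceptional in a regluing
of $\wt X$ by automorphisms which preserve $t$ and are the identity modulo
$t^k$.
\end{proposition}

\begin{proof}
We first construct a large enough family. Let $\Theta'$ be the sheaf of
vector fields which annihilate $t$. For each component $C_i$ choose a germ
of a surface $D_i=\{z_i=0\}$, transverse to it at a general point, and put
$D=\sum D_i$. As $\cO(D)$ is ample on $C$, relative Serre vanishing gives
$H^1(\Theta'(jD))=0$ for $j\gg0$. So the finite $\C\{t\}$-module
$H^1(\Theta')$ is generated by cocycles $\theta_1,\dots,\theta_r$ along
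small circles around the points of $D\cap C$.

Reglue $\wt X\times(\C^r,0)$ by $\exp(\sum s_i\theta_i)$. We get a manifold
$\cX$ with a map $f=(t,s)$ to $S=(\C^{1+r},0)$, which is smooth where
$t\neq0$. On each piece the sheaf $\Theta_{\cX/S}$ of vector fields
annihilating $t$ and $s$ is the pull-back of $\Theta'$. The inner and outer
lifts of $\partial/\partial s_i$ differ by a cocycle, whose class
$\kappa_i\in H^1(\Theta_{\cX/S})$ restricts to $\pm[\theta_i]$ for $s=0$. By
Nakayama's lemma the $\kappa_i$ generate $R^1f_*\Theta_{\cX/S}$ near $0$.
Hence they span $H^1(Y,\Theta_Y)$ for every nearby fibre $Y$ with $t\neq0$.

We claim that $S'\neq S$. Otherwise an irreducible component $\cE$ of
$\pi^{-1}(\Sigma)$ maps onto $S$, with curves as fibres. Choose a resolution
of $\cE$ and a general point of $S$ close to $0$, with fibre $Y$. The
resolution is smooth over this point, and a component of its fibre is the
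normalisation $\nu\colon\wt\Gamma\to\Gamma$ of an irreducible compact curve
$\Gamma\subset Y$. Let $N_\nu$ be the line bundle obtained from
$\nu^*\Theta_Y/\Theta_{\wt\Gamma}$ by dividing out the torsion. As $\nu$
deforms over $S$, the Kodaira-Spencer classes $\kappa_i$ map to zero in
$H^1(N_\nu)$. But $\Theta_Y\to\nu_*N_\nu$ has a cokernel of finite length,
so it is surjective on $H^1$. Therefore $H^1(N_\nu)=0$.

The differential of a local equation of $\Gamma$ defines a nonzero map
$N_\nu\to\nu^*\cO_Y(\Gamma)$, which vanishes above the singular points of
$\Gamma$. As $\pi$ contracts $\Gamma$, we obtain
\[
g(\wt\Gamma)-1\leq\deg N_\nu\leq\Gamma^2\leq-1\;.
\]
So equality holds everywhere, $\Gamma$ is a smooth rational $(-1)$-curve,
and $K_\cX\cdot\Gamma=-1$. On the other hand, $\Gamma$ lies in a
neighbourhood which retracts onto $C$, so it is homologous to a cycle
$\sum m_iC_i$. Here $m_i$ is the intersection number of $\Gamma$ with the
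divisor $z_i=0$ in the $i$th inner piece. This divisor contains no compact
curve, so $m_i\geq0$ and $K_\cX\cdot\Gamma\geq0$. This contradiction proves
the claim.

Now choose $\sigma\in\C^r$ such that the arc $s=\sigma t^k$ is not contained
in $S'$. The restriction of $\cX$ to this arc is the regluing of $\wt X$ by
$\exp(t^k\sum\sigma_i\theta_i)$, and its fibres over small $t\neq0$ contain
no compact curves.
\end{proof}

\section{Smoothings of a partial resolution}
\begin{definition}
A \emph{partial resolution} is a normal surface $\wh H$ with an exceptional
curve $C$. A \emph{small smoothing} of $\wh H$ is a three-dimensional
manifold $\wt X$ with a function $t$, such that $t^{-1}(0)=\wh H$ as complex
space and $C$ is exceptional in $\wt X$.
\end{definition}

Suppose that $\wh H$ is given near each singular point $P$ by one equation
$f_P=0$ in $\C^3$. As observed in \cite{St1}, these points can be smoothed
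independently. We need an explicit form of the smoothing. A small sphere
around $P$ cuts $C$ in circles, and on each of them some partial derivative
$\partial f_P/\partial x$ has no zeroes. Along this circle put
$\theta_P=(\partial f_P/\partial x)^{-1}\partial/\partial x$. Given
constants $\la_P$, we glue the hypersurfaces $f_P=\la_Pt$ to the trivial
deformation of the outer part of $\wh H$ by
\begin{equation}\label{glue}
(q,t)\longmapsto\bigl(\exp(\la_Pt\,\theta_P)(q),\,t\bigr)\;.
\end{equation}
The result is a deformation $\wt X_\la$ of $\wh H$, with smooth total space
if all $\la_P$ are nonzero.

If $C$ is smooth, let $b_P$ be the least order of vanishing at $P$ of the
restrictions to $C$ of the partial derivatives of $f_P$. We put
\[
\Delta=\sum b_PP\;,\qquad b=\deg\Delta\;,\qquad
N'=\omega_C\otimes\omega_{\wh H}^{-1}\otimes\cO_C(\Delta)\;.
\]

\begin{theorem}\label{main}
A partial resolution $(\wh H,C)$ has a small smoothing if and only if all
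its singularities are hypersurface singularities and $K_{\wh H}$ is nef.
Suppose that this is the case and that $C$ is smooth. Then for every small
smoothing there is an exact sequence
\begin{equation}\label{ext}
0\lra N'\lra N_{C/\wt X}\lra\cO_C(-\Delta)\lra0\;,
\end{equation}
and every extension class comes from a small smoothing. In particular, if
$C\cong\P^1$ and $c=K_{\wh H}\cdot C+2$, the normal bundles which occur are
exactly
\[
\cO(b-c+i)\oplus\cO(-b-i)\;,\qquad i=0\ \text{ or }\ 0<2i\leq c-2b\;.
\]
\end{theorem}

\begin{proof}
Let $\wt X$ be a small smoothing. Then $\wh H$ has hypersurface
singularities and $K_{\wh H}$ is the restriction of $K=K_{\wt X}$. By
Grauert-Riemenschneider vanishing $H^1(\omega_{\wt X})=0$. Hence
$H^1(\omega_{\wt X}|_{C_i})=0$ and $K\cdot C_i\geq p_a(C_i)-1$. If
$K\cdot C_i<0$, then $C_i$ is a smooth rational curve with
$\chi(N_{C_i/\wt X})=1$. Such a curve moves, which is impossible.
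Conversely, under the stated conditions we can apply Proposition \ref{stein}
to $\wt X_\la$, with all $\la_P\neq0$.

Now let $C$ be smooth. Near $P$ the function $t$ is a unit times $f_P$, so
the section $dt$ of the conormal bundle has divisor of zeroes $\Delta$. It
defines a surjection $N_{C/\wt X}\to\cO_C(-\Delta)$, whose kernel is $N'$ by
adjunction.

At a general point of $C$ we have coordinates $(z,y,t)$ with
$C=\{y=t=0\}$. Reglue by $y\mapsto y+h(z)t$, with $h$ meromorphic. This does
not change $\wh H$, and up to sign it adds the class of $h$ to the extension
class in $H^1(C,N'(\Delta))$. Every element of this group is represented by
a principal part at the chosen point. So we can reach any extension.
Proposition \ref{stein} with $k=2$ then makes $C$ exceptional again, without
changing the conormal bundle or its section $dt$.

For $C\cong\P^1$ we have $N'\cong\cO(b-c)$. In a nonsplit extension $N'$
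maps nontrivially to both summands, so the bundle is in the list. Conversely,
coprime binary forms of degrees $i$ and $c-2b-i$ exhibit the bundle with
index $i>0$ as an extension.
\end{proof}

\begin{remark}
If $\wh H$ has only rational double points, then $-c$ is the
self-intersection of $C$ on the minimal resolution of $\wh H$. The sequence
\eqref{ext} is the one in the proof of \cite[Theorem 9]{St1}, where $b$ is
computed as the sum of the resolution depths. That theorem lists only the
split bundle. This is correct for $c\leq 2b+1$, which covers its applications
in \cite{St1}. For $c\geq2b+2$ the splitting depends on the smoothing; the
simplest instance is the $(-1,-1)$-curve, with $b=0$ and $c=2$.
\end{remark}

\section{Computations}
From now on $C\cong\P^1$. On a partial resolution let $\cI_j$ be the ideal
sheaf of functions which vanish to order at least $j$ along $C$. The
quotient $L_j=\cI_j/\cI_{j+1}$ is a line bundle on $C$, whose degree we call
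$d_j$. In the situation of Theorem \ref{main} the bundle $L_1$ is dual to
$N'$, so $d_1=c-b$.

\begin{lemma}\label{vanish}
If $d_k\geq-1$ for all $k\geq j$, then $H^1(\cI_j)=0$.
\end{lemma}

\begin{proof}
The map $H^1(\cI_k)\to H^1(\cI_j)$ is surjective for all $k\geq j$. The
subsheaf $\cI_1^{k-j}\cI_j$ of $\cI_k$ has finite colength, so
$H^1(\cI_1^{k-j}\cI_j)\to H^1(\cI_j)$ is surjective too. For $k\gg0$ it is
zero by the theorem on formal functions.
\end{proof}

We use the following surfaces. Start with a smooth surface containing a
smooth rational curve $\wt C$ of self-intersection $-e$, which meets
transversally an end curve of each of $k$ disjoint configurations
$A_{m_1-1},\dots,A_{m_k-1}$, with $m_i\geq2$. We allow one further arm: an
elliptic curve $E$ with $E^2=-1$, meeting $\wt C$ transversally in one point
$p$, such that the line bundle
\[
\eta=\cO_E(-E-\wt C)
\]
of degree zero is \emph{not torsion}. Put $\ep=1$ if $E$ is present and
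$\ep=0$ if not. Such surfaces exist by plumbing. The configuration is
negative definite, and hence exceptional \cite{Gr}, if
\begin{equation}\label{negdef}
e-k+\sum\frac1{m_i}>\ep\;.
\end{equation}
Assume this, and let $\wh H$ be obtained by contracting all curves except
$\wt C$. The curve $E$ gives a simple elliptic singularity $\wt E_8$, which
is a hypersurface of degree 6 for the weights $(1,2,3)$ \cite{Sai}.

At a point of type $A_{m-1}$ there are coordinates in which $\wh H$ is
$xz=y^m$ and $C$ is $x=y=0$. The functions $x$, $y$, $z$ have orders $m$,
$1$, $0$ along $C$, and
\begin{equation}\label{local}
\cI_j=(x^qy^{j-qm},\,x^{q+1})\;,\qquad q=\lfloor j/m\rfloor\;.
\end{equation}
The first of these two functions generates $L_j$.

\begin{lemma}\label{degrees}
The exceptional curve $C$ of $\wh H$ is smooth. One has $c=e+\ep$,
$b=k+3\ep$ and
\[
d_j=(e-k)j+\sum_{i=1}^k\Bigl\lfloor\frac j{m_i}\Bigr\rfloor-\ep(j+1)
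\qquad\text{for } j\geq1\;.
\]
\end{lemma}

\begin{proof}
The sheaf $L_j$ is a subsheaf of $\cO_{\wt C}(-j\wt C)$, which has degree
$ej$. We compute its colength at each singular point. At $A_{m-1}$ the
functions $z$ and $y/z$ are coordinates on the resolution, and the generator
is $(y/z)^jz^{j-q}$. So the colength is $j-\lfloor j/m\rfloor$.

Consider a function near $E$ which vanishes to order at least $j\geq1$ on
$\wt C$ and to order exactly $i$ on $E$. It gives a nonzero section of
\[
\cO_E(-iE-j\wt C)=\eta^i\bigl((i-j)p\bigr)\;.
\]
As $\eta^j$ is nontrivial, $i\geq j+1$. As $\eta^{j+1}$ is nontrivial, the
section of $\eta^{j+1}(p)$ does not vanish at $p$. It lifts to a function
near $E$, because the bundles with $i\geq j+2$ have no $H^1$. So the
colength is $j+1$. The same lifting for $j=0$ gives a function which
restricts to a coordinate on $\wt C$. Therefore $C$ is smooth.

The curve $E$ has discrepancy $-1$, so $K_{\wh H}\cdot C=e-2+\ep$. Finally
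$b=c-d_1$.
\end{proof}

\section{The length}
We say that an exceptional $\P^1$ in a three-dimensional manifold has
\emph{type} $(n,-b)$ if its normal bundle is $\cO(n)\oplus\cO(-b)$, with
$n\geq-b$. We denote its ideal sheaf by $\cJ$.

\begin{definition}[{\cite[Lecture 16]{CKM}}]
Let $(\wt X,C)\to(X,0)$ be the contraction, with $X$ normal. The
\emph{length} $l$ is the multiplicity along $C$ of the subspace defined by
$\m_{X,0}\cO_{\wt X}$.
\end{definition}

For a small smoothing of $\wh H$ this is the least order along $C$ of
$g|_{\wh H}$, where $g$ runs over the functions on $\wt X$ which vanish on
$C$. Note that a function on $\wh H$ need not extend to $\wt X$.

\begin{theorem}\label{length}
Let $n\geq1$, $b\geq2n+1$ and $(n,b)\neq(1,3)$. Let $l\geq2$. If $l$ is
even, or if $b>3n$, then there is an exceptional $\P^1$ of type $(n,-b)$ and
length $l$. For $n=1$ it can be chosen such that $X$ is a rational
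singularity.
\end{theorem}

The theorem follows from the next two propositions.

\subsection{Smoothing an elliptic point}
\begin{proposition}\label{elliptic}
Let $n\geq1$, $b>3n$ and $l\geq2$. If $n=1$ or $l$ is odd, then there is a
small smoothing of type $(n,-b)$ and length $l$. For $n=1$ it satisfies
$H^1(\cO_{\wt X})=0$.
\end{proposition}

\begin{proof}
Put $r=b-2n-1$, so $r\geq n$. Take $\wh H$ as in the previous section, with
$e=n+r$, with the elliptic point, with $2n-2$ points of type $A_1$, and with
$r$ points $P_1,\dots,P_r$ of type $A_{l-1}$. The left hand side of
\eqref{negdef} is $1+r/l$. By Lemma \ref{degrees} and Theorem \ref{main}
small smoothings exist, and they have type $(n,-b)$. For $j\geq1$ we have
\[
d_j=r\Bigl\lfloor\frac jl\Bigr\rfloor-
\begin{cases}1&\text{if $j$ is even,}\\ n&\text{if $j$ is odd.}\end{cases}
\]
So $d_j<0$ for $0<j<l$, and $d_j\geq0$ for $j\geq l$. By Lemma \ref{vanish}
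$H^1(\cI_j)=0$ for $j\geq l$. Therefore the least positive order of a
function on $\wh H$ is $l$. We have to find a small smoothing to which some
function of this order extends.

For any small smoothing $M=H^1(\cO_{\wt X})$ has finite dimension, and there
is an exact sequence
\begin{equation}\label{long}
H^0(\cO_{\wt X})\lra H^0(\cO_{\wh H})\overset{\partial}{\lra}M
\overset{t}{\lra}M\lra H^1(\cO_{\wh H})\lra0\;.
\end{equation}
If $n=1$, then all $d_j\geq-1$, so $H^1(\cO_{\wh H})=0$. Then $M=0$ by
Nakayama's lemma, and every function extends.

Now let $l$ be odd. The composition of $\partial$ with the last map is the
obstruction to extending a function modulo $t^2$. For the deformation
\eqref{glue} this obstruction is, up to sign,
\[
o_\la(g)=\sum_P\la_P[\theta_Pg_P]\in H^1(\cO_{\wh H})\;,
\]
where $g_P$ is a local extension of $g$ to $\C^3$. We claim that for general
$\la$ the restriction of $o_\la$ to $H^0(\cI_{l+1})$ is surjective. As
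$o_\la$ is linear in $\la$, it suffices to show this when $\la_P=1$ at the
points $P_i$ and $\la_P=0$ at the other points. At $P_i$ we have
$\theta_{P_i}=z^{-1}\partial/\partial x$.

Let $F^j$ be the image of $H^1(\cI_j)$ in $H^1(\cO_{\wh H})$. Then $F^l=0$,
and $F^j/F^{j+1}$ is a quotient of $H^1(L_j)$, which vanishes for even $j$.
Let $j<l$ be odd. Then $d_{l+j}=r-1$, and all sections of $L_{l+j}$ lift to
functions. By \eqref{local} there is therefore a $g\in H^0(\cI_{l+j})$ which
has the form $\al_ixy^j+\beta_ix^2$ near $P_i$, with arbitrarily prescribed
values $\al_i(P_i)$. The cocycle $z^{-1}\partial g/\partial x$ lies in
$\cI_j$, and its image in $L_j$ has principal part $\al_i(P_i)y^j/z$. These
principal parts span $H^1(L_j)$, because $L_j(\sum P_i)$ has degree
$r-n\geq0$. So we reach all of $F^j/F^{j+1}$, and the claim follows.

Choose $\la$ general, with all $\la_P\neq0$. By Proposition \ref{stein}
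there is a small smoothing which agrees with $\wt X_\la$ modulo $t^2$. By
\eqref{long} the surjectivity of $o_\la$ means that $M=\Ker t+tM$. Hence
$tM=t^2M$, so $tM=0$. Thus a function extends to $\wt X$ if and only if it
lies in the kernel of $o_\la$. By the claim we can bring a function of order
$l$ into this kernel by adding an element of $H^0(\cI_{l+1})$.
\end{proof}

\begin{example}
For type $(1,-4)$ the resolution graph is a chain, consisting of the
elliptic $(-1)$-curve followed by $l$ rational $(-2)$-curves, of which
$\wt C$ is the first. This is the graph of $z^2+x^3+y^{6l+6}$. It is well
known that the analytic invariants of elliptic singularities depend on
torsion conditions like ours, cf.~\cite{Nem}.

For $l\geq5$ the 3-fold is not a smoothing of any surface with only rational
double points. Indeed, a function $g$ on $\wt X$ which vanishes on $C$ has
order at least $l$ along $C$ on $\wh H$, and so order at least $l+1\geq6$
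along $E$. As $t$ has weighted order 6 at the elliptic point, $g$ has
weighted order at least $6=1+2+3$. So $g=0$ is neither smooth nor a rational
double point there. In particular, $X$ is a rational singularity with a
small resolution, whose general hyperplane section is not rational.
\end{example}

\begin{corollary}\label{CM}
There is an exceptional $\P^1$ of type $(n,-b)$ and length $l$, with $X$
Cohen-Macaulay, exactly in the following cases:
\begin{enumerate}
\item $-b\leq n\leq0$, $b-n\geq2$ and $l=1$;
\item $n=1$, $b=3$ and $2\leq l\leq6$;
\item $n=1$, $b\geq4$ and $l\geq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The singularity is Cohen-Macaulay if and only if $H^1(\cO_{\wt X})=0$, and
this forces $n\leq1$ \cite[Section 4]{St1}. We have
$b-n-2=K\cdot C\geq0$ by the first part of the proof of Theorem \ref{main}.
If $n\leq0$, then no $\cJ^k/\cJ^{k+1}$ has $H^1$. So $H^1(\cJ^k)=0$ for all
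$k\geq0$, the ideal $\cJ$ is generated by global functions, and $l=1$
(cf.~\cite{Lau1}). These types occur by Theorem \ref{main}, with $\wh H$
smooth. If $n=1$, then the sections of $\cJ/\cJ^2$ do not generate it at any
point, so $l\geq2$. The case $b=3$ is the Gorenstein case \cite{KM}, and the
case $b\geq4$ is Proposition \ref{elliptic}.
\end{proof}

\subsection{Even length}
Here we start from a 3-fold with two explicit functions, in which $C$ is not
exceptional, and reglue it so that both functions survive. For $l=2$ this is
modelled on Ando's transition functions, as given in \cite{St1}. Functions
of lower order are excluded by an obstruction of the kind introduced by Ueda
\cite{Ued}.

\begin{proposition}
For $n\geq2$, $b\geq2n+1$ and $l=2k\geq2$ there is a small smoothing of type
$(n,-b)$ and length $l$.
\end{proposition}

\begin{proof}
Put $r=b-2n$. Let $y$, $u$, $v$ be the fibre coordinates on the total space
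of $\cO(n)\oplus\cO\oplus\cO(-r)$. Choose general binary forms $F$, $G$,
$\al$, $\beta$ of degrees $2n$, $b$, $r$, $r$. The hypersurface
\[
\wt X_0\colon\quad y^2=uF+vG
\]
is smooth, and the zero section $C$ has normal bundle
$\cO(n)\oplus\cO(-b)$ in it. We consider the functions
\[
t=u^k+v\al\;,\qquad g=v\beta\;.
\]
The functions $u$, $v\al$, $v\beta$ define a proper map to $\C^3$. The
irreducible compact curves other than $C$ are the smooth double covers of
$\P^1$ given by $v=0$, $u=u_0\neq0$. None of them lies in
$\wh H_0=\{t=0\}$, so $C$ is exceptional in $\wh H_0$.

Where $F\neq0$ we trivialise $\cO(n)$ locally such that $F=1$. Eliminating
$u$ gives $t=y^l+vw$, with $w$ even in $y$. On $C$ we have $w=\al$ if
$k\geq2$, and $w=\al-G$ if $k=1$. At a zero of $F$ we take $G=1$, and find
$t=\al y^2+u(u^{k-1}-\al F)$. In all cases $\wh H_0$ is a surface as in
Section 3, with $\ep=0$, with $2n$ points $A_1$ and $r$ points $A_{l-1}$,
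and with $e=K\cdot C+2=b-n$. So for $0<j<l$ we have $d_j=0$ if $j$ is even,
and $d_j=-n$ if $j$ is odd. On $\wh H_0$ the function $u$ has order 2 along
$C$, and $g$ has order $l$.

Let $P\in C$ be a zero of $\beta$. There $w$ is a unit. With $z=\beta/w$ we
have coordinates $(z,y,t)$, in which $g=z(t-y^l)$. For small $s$ let
$\wt X_s$ be the regluing at $P$ by
\[
\vp_s\colon\quad y\longmapsto y\,(1+sy/z)^{1/l}\;,
\]
with $z$ and $t$ fixed. This is the identity modulo $\cJ^2$. So the normal
bundle does not change, and $\wh H_s=\{t=0\}$ is a partial resolution with
the same graph and the same bundles $L_j$ as $\wh H_0$. The function
$\vp_s^*g=g-sy^{l+1}$ is holomorphic on the inner part. So $g$ defines a
function on $\wt X_s$, of order $l$ on $\wh H_s$.

For $s\neq0$ no function on $\wh H_s$ has order $j$ with $0<j<l$. This is
clear for odd $j$. For $j=2i$ we may assume that the leading term is $u^i$.
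On $\wh H_0$ we have
\[
\vp_s^*u^i-u^i\equiv\frac{2is}{l}\,\frac{y^{2i+1}}z\pmod{\cI_{2i+2}}\;.
\]
Subtracting $u^i$ from the function on both parts would show that this
cocycle is a coboundary in $L_{2i+1}$. It is not, as
$\deg L_{2i+1}(P)=1-n<0$.

It remains to show that $C$ is exceptional in $\wt X_s$ for small $s\neq0$.
Apply Theorem \ref{convex} to the whole family, over the plane $S$ with
coordinates $(t,s)$. It suffices to prove that $S'\neq S$. For then $S'$
meets the line with fixed small $s\neq0$ in isolated points, and the fibres
of $\wt X_s$ over small $t\neq0$ contain no compact curves.

Suppose that $S'=S$. Then $\pi^{-1}(\Sigma)$ contains a divisor which maps
onto $S$. It cuts a nonzero compact divisor on the smooth fibre $Y$ over a
point $(t_0,0)$, $t_0\neq0$. The compact curves in $Y$ are disjoint, so some
multiple $m\Gamma$ of one of the double covers $\rho\colon\Gamma\to\P^1$
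deforms to first order in $s$. The Kodaira-Spencer cocycle is
$\xi=\frac{y^2}{lz}\,\partial/\partial y$, and $h=t_0-y^l$ is a local
equation of $\Gamma$. The obstruction to deforming $m\Gamma$ is the class of
$m\,\xi(h)/h$ in $H^1(\cO_Y(m\Gamma)/\cO_Y)$. The group
$H^1(\cO_\Gamma(\Gamma))$ injects into this group, because $\Gamma^2<0$ and
so $\cO_Y(m\Gamma)/\cO_Y(\Gamma)$ has no sections. Therefore
\[
\frac{\xi(h)}h=-\frac{y^{l+1}}{zh}
\]
is a coboundary in $\cO_\Gamma(\Gamma)$. As $\Gamma$ is cut out by $v$, this
bundle is $\rho^*\cO(-r)$. The cocycle has simple poles at the two points
over $P$, and it changes sign under the involution $y\mapsto-y$. So
$\rho^*\cO(1-r)$ has a nonzero anti-invariant section. But the space of such
sections is $y\,H^0(\cO(1-r-n))=0$, a contradiction.
\end{proof}

\subsection{A restriction on odd length}
The condition $b>3n$ in Theorem \ref{length} can at most be weakened to
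$b\geq3n$.

\begin{proposition}
If an exceptional $\P^1$ of type $(n,-b)$, $n\geq1$, has length $3$, then
$b\geq3n$.
\end{proposition}

\begin{proof}
Suppose that $\m_{X,0}\cO_{\wt X}\subset\cJ^2$. Then the two ideals are
generically equal, as both have colength 3. This is impossible, because
$\cJ^2/\cJ^3$ has a negative summand. So for general $t\in\m_{X,0}$ the
surface $\wh H$ is generically smooth along $C$, and by Bertini's theorem it
is normal. We have $d_1=-n$ and $d_3\geq0$.

Let $\cJ_2\subset\cO_{\wt X}$ be the preimage of $\cI_2$. It is the kernel
of $\cJ\to\cO(-n)$, so locally of the form $(x,y^2)$. The bundle
$\cJ_2/\cJ\cJ_2$ has rank two and degree $b-2n$. Its quotient by the section
$t$ is $\cI_2/\cI_1\cI_2$, whose torsion $\cI_3/\cI_1\cI_2$ therefore has
length $b-2n-d_2$. This torsion maps onto the cokernel of
$L_1\otimes L_2\to L_3$, which has length $d_3-d_2+n$. Hence
$d_3\leq b-3n$.
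\end{proof}

\section{Hyperplane sections which are singular along the curve}
We now ask whether every exceptional $\P^1$ lies on a partial resolution
which is a hyperplane section. To get counterexamples we deform a small
smoothing so that the function $t$ disappears. The curve remains
exceptional, by the following lemma.

\begin{lemma}\label{open}
Let $\wt X_s$, $s\in(\C,0)$, be a holomorphic family of regluings of a
manifold. If $C$ is exceptional in $\wt X_0$, then it is exceptional in
$\wt X_s$ for small $s$.
\end{lemma}

\begin{proof}
By Theorem \ref{convex} the curve $C$ is part of an exceptional curve
$C\cup C'$ in a representative of $\wt X_s$, where $C'$ is the union of the
other components. Near $C\cup C'$ choose a Stein divisor $D$ which meets
every component of $C'$, but not $C$. The maps
$H^1(\cO((j-1)D))\to H^1(\cO(jD))$ are surjections of finite dimensional
spaces, so they are bijective for $j\gg0$. Then the sections of $\cO_D(jD)$
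lift, and $\cO(jD)$ is generated by global sections. Together with the
contraction of $C\cup C'$ these define a proper map which contracts only
$C$. Take its Stein factorisation.
\end{proof}

\begin{theorem}\label{converse}
If $n\leq0$ or $(n,b)=(1,3)$, then every neighbourhood of an exceptional
$\P^1$ of type $(n,-b)$ is a small smoothing of a partial resolution. For
all other possible types, that is, for $n\geq1$, $b\geq2n+1$ and
$(n,b)\neq(1,3)$, there is an exceptional $\P^1$ with
$\m_{X,0}\cO_{\wt X}\subset\cJ^2$. For such a curve the pull-back of every
hyperplane section is singular along $C$.
\end{theorem}

\begin{proof}
For $n\leq0$ the ideal $\cJ$ is generated by global functions, so the
general one defines a smooth surface. The case $(1,-3)$ is due to Reid
\cite[(1.14)]{Reid}.

In the other cases $c=b-n\geq3$. Let $m_1,\dots,m_{b-1}$ consist of $2n-2$
times the number 2, followed by the first $b-2n+1\geq2$ terms of Sylvester's
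sequence $2,3,7,43,\dots$. Let $\mu$ be the product of these terms of
Sylvester's sequence. Then all $m_i$ divide $\mu$, and
\[
\sum_{i<b}\frac1{m_i}=n-\frac1\mu\;.
\]
Put $m=m_b=\mu-1$; this is the largest of the $m_i$. Take the surface
$\wh H$ of Section 3 with these $b$ numbers, with $e=c$ and $\ep=0$.
Condition \eqref{negdef} holds, as $1/m>1/\mu$. By Lemma \ref{degrees} we
have $d_j\leq-j/\mu<0$ for $0<j<m$, and
\[
d_m=-n(\mu-1)+\sum_{i<b}\Bigl(\frac\mu{m_i}-1\Bigr)+1=1-c\leq-2\;.
\]

By Theorem \ref{main} there is a small smoothing $\wt X$, and it has type
$(n,-b)$. Let $\cJ_m\subset\cO_{\wt X}$ be the preimage of $\cI_m$, and let
$W$ be $\cJ_m/\cJ\cJ_m$ modulo torsion. At a smooth point of $\wh H$, with
coordinates $(z,y,t)$ and $\cJ=(y,t)$, the bundle $W$ has basis $t$, $y^m$.
At the $i$th singular point $\cJ_m$ is generated by $t$, $x^qy^{m-qm_i}$ and
$x^{q+1}$, where $q=\lfloor m/m_i\rfloor\geq1$. For $z\neq0$ we have
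$x\in(t,y^{m_i})$, and therefore $x^{q+1}\in\cJ\cJ_m$. So $x^{q+1}$ is zero
in $W$, and again $t$ is part of a basis. We obtain an exact sequence
\[
0\lra\cO_C\overset{t}{\lra}W\lra L_m\lra0\;,
\]
which shows that $H^0(W)=\C\,t$.

Let $\wt X_s$ be the regluing at a smooth point $P$ of $\wh H$ by
$t\mapsto t+sy^m/z$. It has the same normal bundle, and for small $s$ the
curve is exceptional by Lemma \ref{open}. The regluing preserves $\cJ_m$ and
does not change $\cJ/\cJ_m$, but it deforms $W$ into a bundle $W_s$. The
first order obstruction to extending the section $t$ is the class of
$y^m/z$. Its image in $H^1(L_m)$ is nonzero, because $\deg L_m(P)<0$. By
semicontinuity and base change, $H^0(W_s)=0$ for small $s\neq0$.

Now consider a function on $\wt X_s$ which vanishes on $C$. It lies in
$\cJ_m$, as $\cJ/\cJ_m$ is filtered by the negative line bundles
$L_1,\dots,L_{m-1}$. Its image in $W_s$ is zero, so at the general point of
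$C$ it lies in $\cJ\cJ_m\subset\cJ^2$. As $\cJ/\cJ^2$ is locally free on
$C$, it lies in $\cJ^2$ everywhere.
\end{proof}

\end{document}
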